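\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\TT{{\mathbb T}}
\def\Qb{{\overline{\mathbb Q}_\ell}}
\def\cO{{\mathcal O}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cC{{\mathcal C}}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\ol{\overline}
\def\wh{\widehat}

\title{Congruences between arithmetic local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

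\begin{document}
\maketitle

\begin{abstract}
A semisimple $\ell$-adic local system on a curve is called arithmetic if its Galois orbit is finite. In characteristic zero, Litt proved that a geometric local system with irreducible reduction is the only arithmetic one in its congruence class modulo $\ell^N$, for an explicit $N$. Assuming the Tate conjecture, he showed that $N$ tends to $0$ as $\ell$ grows. We first prove this without the Tate conjecture and in every characteristic: it suffices that $\ell^N$ exceed a constant independent of $\ell$. The proof rests on a bound for periodic points of $\ell$-adic analytic maps which needs neither a linearization nor a semisimple linear part. We then let the curve vary. We show that the arithmetic local systems on curves of a fixed genus over finite fields are $\ell$-adically dense among the absolutely irreducible $\SL_n$-local systems with prime-to-$p$ monodromy. Hence neither their number nor the depth of their congruences is bounded in terms of the genus.
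\end{abstract}

\section{Introduction}

The Frey--Mazur conjecture predicts that an abelian variety is determined up to isogeny by its torsion of sufficiently high level. For elliptic curves over complex function fields, it is a theorem of Bakker and Tsimerman \cite{BT}. Litt \cite{Li1,Li2} discovered that statements of this kind hold for all $\ell$-adic local systems with finite Galois orbit, and that they follow from $\ell$-adic dynamics. His constants depend on the prime $\ell$ and on the curve. This paper studies these two dependences.

Let $X$ be a smooth geometrically connected curve over a finitely generated field $k$, and let $\ol X$ be its base change to a separable closure. Fix a prime $\ell\ne\operatorname{char}k$. A continuous semisimple representation
\[
\rho:\pi_1(\ol X)\to\GL_n(\Qb)
\]
is \emph{arithmetic} if it extends to $\pi_1(X_{k'})$ for a finite extension $k'/k$. The basic examples are the constituents of the monodromy of a smooth proper family over $X$. For a real number $N>0$, congruence modulo $\ell^N$ means congruence modulo the elements of valuation at least $N$.

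We recall what is known. The arithmetic representations of a given rank form a discrete set. If $X$ is projective, only finitely many of them are defined over a given finite extension of $\QQ_\ell$ \cite[\S1.1]{Li2}. There is a constant $N(X,\ell)$, independent of the rank, such that an arithmetic representation which is trivial modulo $\ell^{N(X,\ell)}$ is trivial. In characteristic zero this is due to Litt \cite{Li1}, with improvements in \cite{CM,Li2}. Kadets and Litt \cite{KL} proved it in positive characteristic. They linearize Frobenius by a Siegel theorem, using its semisimplicity and bounds for linear forms in logarithms.

Less is known around a nontrivial representation. Suppose that $\operatorname{char}k=0$ and that $\rho$ comes from geometry and has irreducible reduction. Litt's weak Frey--Mazur theorem \cite[Theorem 1.1.10]{Li2} gives an explicit $N$ such that no other arithmetic representation is congruent to $\rho$ modulo $\ell^N$. It depends on the group of homotheties in a Galois image. Litt deduces from the Tate conjecture that $N\to0$ as $\ell\to\infty$ along a compatible system. He proves this unconditionally when $\rho$ has finite image, and leaves the general case open.

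Our results fall under two headings.

\paragraph{Varying the prime} We remove both the Tate conjecture and the hypothesis on the characteristic.

\begin{theorem}(Theorem \ref{thm:FM})\label{intro:FM}
Let $f:Y\to X$ be smooth and proper. There is a constant $C\ge1$ such that the following holds for every prime $\ell\neq\operatorname{char}k$. Let $\rho$ be an irreducible constituent of the representation of $\pi_1(\ol X)$ on $H^i(Y_{\bar x},\Qb)$, and assume that its reduction is irreducible. Let $\rho'$ be an arithmetic representation of the same rank. If
\[
\tr\rho'\equiv\tr\rho \bmod \ell^N\qquad\text{and}\qquad \ell^N>C,
\]
then $\rho'\cong\rho$.
\end{theorem}

Thus one can take $N=O(1/\log\ell)$. We view $\rho'$ as a periodic point of a Frobenius element on the deformation space of $\rho$. The linear part of this map is not known to be semisimple, so the method of \cite{KL} does not apply. We expand the periodic orbit in a finite Fourier series and eliminate the frequencies one at a time. The only Diophantine input is Liouville's inequality.

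\paragraph{Varying the curve} The Frey--Mazur conjecture suggests that such bounds might depend only on the genus and the rank. We show that this fails for arithmetic representations in positive characteristic.

Let $\pi$ be the fundamental group of a closed surface of genus $g\ge2$. Let $p\ne\ell$ be a prime and $\wh\pi$ the prime-to-$p$ completion of $\pi$. A \emph{marked curve} is a smooth projective curve $X$ of genus $g$ over a finite field of characteristic $p$, together with an isomorphism from $\wh\pi$ to the prime-to-$p$ quotient of $\pi_1(\ol X)$. We require that this isomorphism come by specialization from a topological marking of a complex lift of $\ol X$.

\begin{theorem}(Theorem \ref{thm:density}, Corollary \ref{cor:unbounded})\label{intro:density}
Let $n\ge2$ and $N\geq 1$, and let $\cO$ be the ring of integers of a finite extension $E/\QQ_\ell$.
\begin{enumerate}
\item[$(1)$] Let $\rho_1,\dots,\rho_m:\wh\pi\to\SL_n(\cO)$ be continuous, and absolutely irreducible over $E$. There are a marked curve $X$ and representations $\rho'_1,\dots,\rho'_m:\wh\pi\to\SL_n(\cO)$, absolutely irreducible and arithmetic on $X$, with $\rho'_j\equiv\rho_j\bmod\ell^N$.
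\item[$(2)$] The constant $N(X,\ell)$ of Kadets and Litt is unbounded as $X$ runs over the projective curves of genus $g$ over finite fields of characteristic $p$.
\item[$(3)$] So is the number of isomorphism classes of arithmetic representations $\pi_1(\ol X)\to\SL_n(\ZZ_\ell)$.
\end{enumerate}
\end{theorem}

Zariski density of arithmetic representations was studied by Esnault and Kerz \cite{EK} and by de Jong and Esnault \cite{dJE}. Litt \cite[\S5.4]{Li3} raises the question of stronger forms of density. Part $(1)$ gives density in the $\ell$-adic topology, which is impossible on a single curve. It says nothing about characteristic zero, nor about abelian varieties of bounded dimension.

The proof uses Goldman's description of twist flows as Hamiltonian flows \cite{Go}. The Hamiltonian of a Dehn twist along $b$ is the trace of $\frac12(\log b)^2$, a series which appears in the work of Kawazumi and Kuno \cite{KK}. Passing from Dehn twists to flows and to traces of simple curves is an idea familiar from the ergodicity theorem of Goldman and Xia \cite{GX}. We show that a linear combination of these Hamiltonians has a nondegenerate critical point at any generic representation. This gives a mapping class with a fixed point that survives perturbation, and we approximate the mapping class by a Frobenius element.

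Section \ref{sec:prelim} fixes the notation and collects results that we quote. Section \ref{sec:periodic} contains the bound for periodic points, and Section \ref{sec:FM} deduces Theorem \ref{intro:FM}. In Section \ref{sec:potentials} we construct the mapping class. In Section \ref{sec:density} we prove Theorem \ref{intro:density}.

\section{Preliminaries}\label{sec:prelim}

The valuation $v$ on $\Qb$ is normalized by $v(\ell)=1$. The valuation of a vector is the least valuation of an entry. We write $G_k$ for the absolute Galois group of $k$. By \cite[Proposition 3.1.1]{Li2}, a continuous semisimple representation of $\pi_1(\ol X)$ is arithmetic if and only if its isomorphism class is fixed by an open subgroup of $G_k$.

\paragraph{Power series.} Let $E$ be a finite extension of $\QQ_\ell$, or a finite product of such fields, and let $\cO$ be its maximal order. We denote by $\cO\langle z\rangle$ the ring of power series in $z=(z_1,\dots,z_D)$ whose coefficients tend to zero. We give $E\langle z\rangle=\cO\langle z\rangle[1/\ell]$ the Gauss norm. A zero $z_0\in\cO^D$ of $\Psi\in E\langle z\rangle^D$ is \emph{simple} if the Jacobian matrix at $z_0$ lies in $\GL_D(E)$. By Hensel's lemma, the set of $\Psi$ having a simple zero is open. We use the following two theorems.

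\begin{theorem}[Poonen \cite{Po}]\label{Poonen}
Let $E$ be a field, and let $G\in\cO\langle z\rangle^D$ satisfy $G\equiv z\bmod\ell^c$ with $c>1/(\ell-1)$. Then there is $\widetilde G\in\cO\langle z,t\rangle^D$ such that $\widetilde G(z,j)$ is the $j$-th iterate of $G$ for all $j\ge0$.
\end{theorem}

A nonzero element of $\cO\langle t\rangle$ has finitely many zeros in $\ZZ$. Hence every periodic point of such a map $G$ in $\cO^D$ is fixed.

\begin{theorem}[Ax \cite{Ax}]\label{Ax}
Let $K$ be a field of characteristic zero, and let $y_1,\dots,y_m\in tK[[t]]$ be linearly independent over $\QQ$. Then the $y_i$ and the $\exp y_i$ generate a field of transcendence degree at least $m$ over $K(t)$.
\end{theorem}

\paragraph{Surface groups.} We write
\[
\pi=\langle a_1,b_1,\dots,a_g,b_g\mid[a_1,b_1]\cdots[a_g,b_g]\rangle,\qquad[a,b]=aba^{-1}b^{-1}.
\]
Let $\Aut^+\pi$ be the group of orientation preserving automorphisms. The Dehn twist $T$ along $a_1$ sends $b_1$ to $b_1a_1$ and fixes the other generators. An element of $\pi$ is \emph{nonseparating} if it is freely homotopic to a nonseparating simple closed curve. These elements form a single orbit of $\Aut^+\pi$.

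The $\QQ$-variety $R=\Hom(\pi,\SL_n)$ is geometrically irreducible \cite{RBC}. At an absolutely irreducible point $\rho$, both $R$ and its map to the character variety are smooth. There the character variety has tangent space $H^1(\pi,\mathfrak{sl}_n)$, and the differentials of the trace functions span the cotangent space. The cup product and the trace form define a nondegenerate pairing $\omega$ on $H^1(\pi,\mathfrak{sl}_n)$. For $A,B\in\SL_n$ and $i\geq2$, there is a representation with
\begin{equation}\label{test}
a_1,b_i\mapsto A,\qquad b_1,a_i\mapsto B,\qquad\text{other generators}\mapsto1.
\end{equation}
We denote by $\TT$ the diagonal torus of $\SL_n$.

\section{Periodic points of analytic maps}\label{sec:periodic}

Let $\Lambda$ be a finite Galois-stable set of algebraic numbers, all of whose complex absolute values exceed $1$. Fix $d\ge1$. For a prime $\ell$, a \emph{$\Lambda$-map} is an element $F\in\cO[[x_1,\dots,x_d]]^d$ with $F(0)=0$ whose linear part $A$ lies in $\GL_d(\cO)$ and has its eigenvalues in $\Lambda$. Here $\cO$ is the ring of integers of any finite extension of $\QQ_\ell$. Such a map acts on the vectors $x\in\Qb^{\,d}$ with $v(x)>0$, and $v(F(x))\ge v(x)$.

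\begin{lemma}\label{Liouville}
There is a constant $c=c(\Lambda)$ such that, for every $\ell$, every $k\ge2$ and all $\lambda_0,\dots,\lambda_k\in\Lambda$ with $\beta:=\lambda_0-\lambda_1\cdots\lambda_k\ne0$, we have
\[
v(\beta)\le c\,(k-1)/\log\ell .
\]
\end{lemma}
\begin{proof}
Let $u$ be a common denominator of $\Lambda$, let $H$ bound its absolute values, and let $\Delta=[\QQ(\Lambda):\QQ]$. The norm of the algebraic integer $u^k\beta$ is a nonzero integer of valuation at least $v(\beta)$. Hence $\ell^{v(\beta)}\le(2(uH)^k)^\Delta$.
\end{proof}

\begin{prop}\label{prime-to-l}
Let $x\neq0$ be a periodic point of a $\Lambda$-map $F$, with period prime to $\ell$. Then $v(x)\le d^2c/\log\ell$.
\end{prop}
\begin{proof}
Let $m$ be the period and $N=v(x)>0$. Write
\[
F^j(x)=\sum_{\zeta^m=1}x_\zeta\,\zeta^j\qquad(j\ge0).
\]
Let $S$ be the set of $\zeta$ with $x_\zeta\ne0$, and put $v_\zeta=v(x_\zeta)$. As $m$ is a unit, Fourier inversion gives $v_\zeta\ge N$. For $k\ge2$, represent the part of degree $k$ of $F$ by a $k$-linear map $F_k$ with integral coefficients, not necessarily symmetric. Comparing Fourier coefficients in $F^{j+1}(x)=F(F^j(x))$, we get
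\begin{equation}\label{Fourier}
(\zeta-A)x_\zeta=\sum_{k\ge2}\ \sum_{\zeta_1\cdots\zeta_k=\zeta}F_k(x_{\zeta_1},\dots,x_{\zeta_k}).
\end{equation}
For $\zeta\in S$, choose an eigenvalue $\lambda_\zeta$ of $A$ which maximizes $w_\zeta:=v(\zeta-\lambda_\zeta)$. We have $0\le w_\zeta<\infty$. The $m$-th roots of unity have distinct reductions, so $w_\zeta>0$ for at most $d$ values of $\zeta$.

Let $S'\subset S$ be nonempty and $\eta\ge0$. A \emph{system of defect $\eta$ on $S'$} assigns to every $\zeta\in S'$ a word $(\zeta_1,\dots,\zeta_k)$ in the elements of $S'$ such that
\begin{equation}\label{system}
k\ge2,\qquad\zeta_1\cdots\zeta_k=\zeta,\qquad\sum_iv_{\zeta_i}-v_\zeta\le d\,w_\zeta+\eta(k-1).
\end{equation}
By Cramer's rule, the left side of \eqref{Fourier} has valuation at most $v_\zeta+dw_\zeta$. The same is then true of some term on the right. So there is a system of defect $0$ on $S$.

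Suppose given a system of defect $\eta$ on $S'$. Fix a complex absolute value on $\QQ(\Lambda)$. Among the $\zeta\in S'$ with $w_\zeta$ minimal, choose one with $|\lambda_\zeta|$ minimal, and let $(\zeta_1,\dots,\zeta_k)$ be its word. The number
\[
\beta=\lambda_\zeta-\lambda_{\zeta_1}\cdots\lambda_{\zeta_k}
\]
has valuation at least $w_\zeta$. We claim that $\beta\ne0$. Otherwise $|\lambda_{\zeta_i}|<|\lambda_\zeta|$ for all $i$, because $k\geq 2$ and all absolute values exceed $1$. By our choice of $\zeta$, this forces $w_{\zeta_i}>w_\zeta$ for all $i$. Then
\[
w_\zeta=v(\lambda_\zeta-\zeta)=v(\lambda_{\zeta_1}\cdots\lambda_{\zeta_k}-\zeta_1\cdots\zeta_k)>w_\zeta,
\]
which is absurd.

Put $\epsilon_\zeta=dc/\log\ell$ if $w_\zeta>0$, and $\epsilon_\zeta=0$ otherwise. Lemma \ref{Liouville} and \eqref{system} give
\begin{equation}\label{pivot}
\sum_iv_{\zeta_i}-v_\zeta\le(\eta+\epsilon_\zeta)(k-1).
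\end{equation}
If $\zeta$ occurs in its own word, the left side is at least $(k-1)N$, and so $N\le\eta+\epsilon_\zeta$. If it does not, we replace each occurrence of $\zeta$ in the other words by $(\zeta_1,\dots,\zeta_k)$. A replacement preserves the product, lengthens the word by $k-1$, and changes the sum of valuations by the left side of \eqref{pivot}. We obtain a system of defect $\eta+\epsilon_\zeta$ on the nonempty set $S'\setminus\{\zeta\}$.

Since $S$ is finite, the first case eventually occurs. Therefore $N\le\sum_\zeta\epsilon_\zeta\le d^2c/\log\ell$.
\end{proof}

\begin{theorem}\label{thm:periodic}
There is a constant $C=C(\Lambda,d)$ such that, for every prime $\ell$, every nonzero periodic point $x$ of a $\Lambda$-map satisfies $\ell^{v(x)}\le C$.
\end{theorem}
\begin{proof}
Let $\Delta=[\QQ(\Lambda):\QQ]$. Replace $F$ by an iterate depending only on $\Lambda$, and $\Lambda$ by the corresponding set of powers. In this way we may assume that $v(\lambda-1)\ge2$ for all eigenvalues $\lambda$ whenever $\ell\le\Delta+1$. For every $\ell$ there is now an integer $m$ prime to $\ell$ such that
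\[
v(\lambda^m-1)>1/(\ell-1)
\]
for all eigenvalues. Indeed, if $\ell>\Delta+1$, then every positive valuation in $\QQ(\Lambda)$ is at least $1/\Delta>1/(\ell-1)$.

After enlarging $\cO$, we may assume that $x\in\cO^d$ and that $\cO$ contains an element $\varpi$ of valuation $2/(\ell-1)$. After a change of basis in $\GL_d(\cO)$, we may also assume that $A$ is upper triangular. Write $F^m$ in the coordinates $y_i=\varpi^{-d-i}x_i$. It becomes an element of $\cO\langle y\rangle^d$ whose off-diagonal linear terms and nonlinear terms are divisible by $\varpi$. So Theorem \ref{Poonen} applies to it.

If $v(x)\ge4d/(\ell-1)$, then $x$ has integral $y$-coordinates and is therefore fixed by $F^m$. We conclude by Proposition \ref{prime-to-l}. Otherwise $v(x)<4d/(\ell-1)\le4d/\log\ell$.
\end{proof}

\begin{remark}
Let $\ell=2^k-1$ be a Mersenne prime and $\zeta$ the Teichm\"uller lift of $2$. The solutions of $x^k=\zeta-2$ are periodic points of $F(x)=2x+x^{k+1}$ of valuation $1/k$. So the order $1/\log\ell$ in Theorem \ref{thm:periodic} is optimal if there are infinitely many Mersenne primes.
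\end{remark}

\section{Frey--Mazur theorem for geometric local systems}\label{sec:FM}

The next lemma is a standard consequence of the Weil conjectures and of alterations.

\begin{lemma}\label{weights}
Let $Z$ be a smooth variety over a finitely generated field $k$, and let $m\geq0$. There are a set $\Lambda$ as in Section \ref{sec:periodic} and an integer $d_0$ with the following property. For each $\ell\ne\operatorname{char}k$, the space $H^{2m+1}(\ol Z,\QQ_\ell(m))$ has dimension at most $d_0$, and some $\sigma\in G_k$ acts on it with eigenvalues in $\Lambda$.
\end{lemma}
\begin{proof}
We may replace $k$ by a finite extension. By \cite{dJ}, there is an alteration $Z'\to Z$ such that $Z'$ is the complement of a strict normal crossings divisor in a smooth projective variety $D^{(0)}$. Let $D^{(a)}$ be the disjoint union of the $a$-fold intersections of the components of the divisor. The cohomology of $\ol Z$ embeds into that of $\ol{Z'}$. Hence our space has a $G_k$-stable filtration whose graded pieces are subquotients of the spaces
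\[
H^{2m+1-a}\bigl(\ol{D^{(a)}},\QQ_\ell(m-a)\bigr),\qquad a\ge0.
\]
Spread out the $D^{(a)}$ to smooth projective schemes over a normal scheme of finite type over $\ZZ$ with function field $k$. Choose a closed point, with residue field $\FF_q$, and let $\sigma\in G_k$ be a geometric Frobenius element at this point. For $\ell\nmid q$, the characteristic polynomials of $\sigma$ on the spaces above are rational and independent of $\ell$. Their roots have absolute value $q^{(1+a)/2}>1$ \cite{De}. If $\operatorname{char}k=0$, we treat the prime dividing $q$ by means of a second closed point.
\end{proof}

\begin{theorem}\label{thm:FM}
Let $f:Y\to X$ be smooth and proper. There is $C\ge1$ with the following property. Let $\ell\ne\operatorname{char}k$, and let $\rho$ be a constituent of $V=H^i(Y_{\bar x},\Qb)$ with irreducible reduction. Let $\rho'$ be arithmetic of the same rank, with $\tr\rho'\equiv\tr\rho\bmod\ell^N$ and $\ell^N>C$. Then $\rho'\cong\rho$.
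\end{theorem}
\begin{proof}
We may shrink $X$ and treat the components of $Y$ separately. So we assume that $X$ is affine and that $f$ has pure relative dimension $m$. Put $\Pi=\pi_1(\ol X)$ and $Z=Y\times_XY$. By Poincar\'e duality and the K\"unneth formula, $\End V$ is a direct summand of $H^{2m}(Z_{\bar x},\Qb(m))$. Since $X$ is an affine curve, the Leray spectral sequence gives a $G_k$-equivariant injection
\[
H^1(\Pi,\End V)\hookrightarrow H^{2m+1}(\ol Z,\Qb(m)).
\]
Take $\Lambda$, $d_0$ and $\sigma$ from Lemma \ref{weights}. The dimension $r$ of $V$ does not depend on $\ell$. Let $\tau\in\pi_1(X)$ lift $\sigma^{r!}$, and put $\Lambda'=\{\lambda^{r!}\mid\lambda\in\Lambda\}$.

The $\Pi$-module $V$ is semisimple \cite[\S3.4]{De}, and $\tau$ preserves each isotypic component. Write the component of $\rho$ as $U\otimes W$, where $U$ is the space of $\rho$. Then $\tau$ acts on it as a tensor product of two operators. Hence $\End U\otimes1$ is a direct summand of $\End V$, compatibly with $\Pi$ and $\tau$. It follows that $H^1(\Pi,\End U)$ has dimension $d\le d_0$, and that $\tau$ acts on it with eigenvalues in $\Lambda'$.

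Realize $\rho$ and $\rho'$ over the ring of integers $\cO$ of a sufficiently large finite extension of $\QQ_\ell$. The reduction $\bar\rho$ is absolutely irreducible, and $H^2(\Pi,\End\bar\rho)=0$ because $X$ is affine. By \cite{Ma} (see also \cite[\S2]{Li2}), the universal deformation ring of $\bar\rho$ is a power series ring over $\cO$. We choose its coordinates so that $\rho$ is the origin. The tangent space of the generic fibre at this point is $H^1(\Pi,\End U)$. Conjugation by $\tau$ preserves the class of $\rho$, so it induces an automorphism $F$ of the deformation space which fixes the origin. Its linear part is the action of $\tau$ on the tangent space. Thus $F$ is a $\Lambda'$-map in $d$ variables.

We have $N>0$. Characters of simple modules are linearly independent and the ranks agree, so $\rho'$ has reduction $\bar\rho$. Over a complete local ring, a representation with absolutely irreducible reduction is determined by its trace \cite[Th\'eor\`eme 1]{Ca}. Hence $\rho'$ and $\rho$ are isomorphic modulo $\ell^N$, and $\rho'$ defines a point $x$ of the deformation space with $v(x)\ge N$. This point is periodic because $\rho'$ is arithmetic. Let $C\ge1$ bound the constants $C(\Lambda',d)$, $d\le d_0$, of Theorem \ref{thm:periodic}. Then $\ell^N>C$ implies $x=0$.
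\end{proof}

Taking $N=1/e$, we obtain the following statement about lifts.

\begin{corollary}
Let $\rho$ be as in Theorem \ref{thm:FM}, and defined over an extension $E/\QQ_\ell$ of ramification index $e$. If $\ell>C^e$, then $\rho$ is the only arithmetic lift of $\bar\rho$ defined over $E$.
\end{corollary}

\section{Potentials attached to simple closed curves}\label{sec:potentials}

\subsection{Generic representations}

From now on, $E$ is a finite product of finite extensions of $\QQ_\ell$. This lets us treat several representations at once. Let $\delta=\dim_{\QQ_\ell}E$, and let $\iota$ run over the $\delta$ homomorphisms of $\QQ_\ell$-algebras $E\to\Qb$.

\begin{definition}
A point $\rho\in R(\cO)$ is \emph{absolutely irreducible} if all the $\iota\rho$ are irreducible. It is \emph{generic} if the point $(\iota\rho)_\iota$ lies in no proper closed subvariety of $R^\delta$ defined over $\QQ$.
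\end{definition}

\begin{lemma}\label{Baire}
Every absolutely irreducible point of $R(\cO)$ is a limit of generic points.
\end{lemma}
\begin{proof}
By smoothness, a neighbourhood of the point is parametrized by convergent power series in $y\in\cO^{\dim R}$. As $R^\delta$ is irreducible, a nonzero regular function on it pulls back to a nonzero convergent power series in the $\iota(y_j)$. These form a basis of the $\Qb$-valued linear forms on the $\QQ_\ell$-vector space $E^{\dim R}$. So the zero set of the function is nowhere dense. There are countably many such functions over $\QQ$, and we apply Baire's theorem.
\end{proof}

For the rest of the section, fix a generic $\rho\in R(\cO)$ and an integer $N\ge1$. Let $D$ be the dimension of the character variety. By the implicit function theorem and a rescaling of $z=(z_1,\dots,z_D)$, we can find an integer $M\ge N$, elements $w_1,\dots,w_D\in\cO[\pi]$ and a representation $\rho_z:\pi\to\SL_n(\cO\langle z\rangle)$ such that:
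\begin{enumerate}
\item[(S1)] $\rho_0=\rho$ and $\rho_z\equiv\rho\bmod\ell^M$;
\item[(S2)] the $z_j$, and also the functions $\tr w_j$, are local coordinates on the character variety at $\rho$;
\item[(S3)] the points of $R(\cO)$ congruent to $\rho$ modulo $\ell^M$ are absolutely irreducible, and two of them with the same traces on $w_1,\dots,w_D$ are isomorphic.
\end{enumerate}
Put $e=\ell\,|\SL_n(\cO/\ell)|$. If a matrix $\gamma$ is congruent modulo $\ell$ to an element of $\SL_n(\cO)$, then $\gamma^e\equiv1\bmod\ell^2$, and we set $\log\gamma=\frac1e\log\gamma^e$. The \emph{potential} of a nonseparating element $b$ is
\[
h_b(z)=\tfrac12\tr\bigl((\log\rho_z(b))^2\bigr)\in E\langle z\rangle .
\]
At any representation where $b$ has distinct eigenvalues $\lambda_1,\dots,\lambda_n$, we also define a quadratic form on $H^1(\pi,\mathfrak{sl}_n)$ by
\[
Q_b=\sum_j(d\lambda_j/\lambda_j)^2 .
\]
Its dependence on the representation is algebraic and defined over $\QQ$.

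\subsection{A nondegenerate critical point}

\begin{lemma}\label{nondeg}
There is a finite set $\mathcal B$ of nonseparating elements such that $\sum_{b\in\mathcal B}Q_b$ is nondegenerate at $\rho$.
\end{lemma}
\begin{proof}
Nondegeneracy is a Zariski open condition defined over $\QQ$, so it suffices to check it at one irreducible complex point $\varrho$. The irreducible unitary representations form a totally real submanifold of $R(\CC)$ of maximal dimension. We may therefore take $\varrho$ unitary and outside all proper closed subvarieties defined over $\QQ$. On $H^1(\pi,\mathfrak{su}_n)$ the forms $Q_b$ are negative semidefinite. So it is enough to show that a first order deformation $\varrho+\epsilon\dot\varrho$ which preserves the eigenvalues of all nonseparating elements is trivial.

Put $A=\varrho(a_1)$ and $B=\varrho(b_1)$. After conjugation, $A$ is diagonal and $\dot\varrho(a_1)=0$. The powers of $A$ are Zariski dense in $\TT$. Fix $i\ge2$. The loops $b_i$ and $b_1$ meet only at the base point, where they do not cross. Hence $cb_1$ is nonseparating for some $c\in\{b_i,b_i^{-1}\}$.

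Let $\gamma\in\{b_1,cb_1\}$ and $P=\varrho(\gamma)$. The elements $\gamma a_1^k=T^k(\gamma)$ are nonseparating. Hence the deformation of $P$ preserves the characteristic polynomial of $Ps$ for every diagonal matrix $s$, and so it preserves all principal minors of $P$. We now use an infinitesimal form of the fact that these minors determine a generic matrix up to diagonal conjugation and transposition \cite{HL}.

By \eqref{test}, the pair $(A,P)$ is generic in $\SL_n^2$. So the entries of $P$ are nonzero, and $P_{rs}P_{st}P_{tr}\ne P_{sr}P_{ts}P_{rt}$ for distinct $r,s,t$. Write $\dot P_{rs}=x_{rs}P_{rs}$. The principal minors of sizes $1$, $2$ and $3$ give in turn
\[
x_{rr}=0,\qquad x_{rs}+x_{sr}=0,\qquad x_{rs}+x_{st}+x_{tr}=0 .
\]
Thus $\dot\varrho(\gamma)=[\Xi_\gamma,\varrho(\gamma)]$ for a traceless diagonal matrix $\Xi_\gamma$.

After a diagonal conjugation we have $\Xi_{b_1}=0$. With $\Xi=\Xi_{cb_1}$, we get $\dot\varrho(c)=\Xi\varrho(c)-\varrho(c)B\Xi B^{-1}$. The eigenvalues of $c$ are preserved, so
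\[
\tr\bigl(\varrho(c)^m(\Xi-B\Xi B^{-1})\bigr)=0\qquad(1\le m\le n).
\]
Consider the representation \eqref{test} with $A$ regular diagonal and $B$ a multiple of a cyclic permutation matrix. There, these equations force $\Xi=0$. This is an open condition, so they force $\Xi=0$ at $\varrho$ too. Hence $\dot\varrho(b_i)=0$. The same argument, for the system of generators in which $b_i$ is replaced by $b_ia_i$, gives $\dot\varrho(b_ia_i)=0$. Therefore $\dot\varrho=0$.
\end{proof}

For a matrix $B$, let $\Delta_I$ be the principal minor with index set $I$.

\begin{lemma}\label{mult}
Let $B\in\SL_n(\Qb)$. Assume that all $\Delta_I$ are nonzero, and that $B_{ii}B_{jj}/\Delta_{\{i,j\}}$ is not a root of unity for $i\ne j$. Let $\lambda_1(s),\dots,\lambda_n(s)$ be the eigenvalues of $Bs$, in an algebraic closure of the function field of $\TT$. Suppose that
\[
\prod_j\lambda_j(s)^{m_j}=c\prod_is_i^{k_i}
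\]
with $m_j,k_i\in\ZZ$ and $c\in\Qb$. Then $m_1=\dots=m_n$ and $k_1=\dots=k_n$.
\end{lemma}
\begin{proof}
Fix an ordering $i_1,\dots,i_n$ of the indices, and put $I_r=\{i_1,\dots,i_r\}$. Choose real numbers $\nu_{i_1}<\dots<\nu_{i_n}$ with sum zero and with no other rational relation. They define a valuation on the function field, trivial on $\Qb$, with $\nu(s_i)=\nu_i$. Extend it to the algebraic closure.

The $r$-th elementary symmetric function of the eigenvalues is $\sum_{|I|=r}\Delta_I\prod_{i\in I}s_i$, and its leading term is the one indexed by $I_r$. By the Newton polygon, the eigenvalues can be ordered so that the $r$-th has leading term $s_{i_r}\Delta_{I_r}/\Delta_{I_{r-1}}$. Comparing valuations, we find that its exponent in the relation is $k_{i_r}$ plus a constant independent of $r$. The product of the eigenvalues is $1$, so comparing leading coefficients gives
\[
c=\prod_r(\Delta_{I_r}/\Delta_{I_{r-1}})^{k_{i_r}} .
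\]
Apply this to two orderings which begin with $i,j$ and with $j,i$, and which agree afterwards. We obtain $(B_{ii}B_{jj}/\Delta_{\{i,j\}})^{k_i-k_j}=1$. Hence the $k_i$ are all equal, and so are the $m_j$.
\end{proof}

Let $J=(z)/(z)^3$ be the space of $2$-jets without constant term over $E$. By (S2), we may view $Q_b$ as an element of $J$. Let $\cJ\subset J$ be the $\QQ_\ell$-span of the jets of the series $h_b-h_b(0)$, for $b$ nonseparating.

\begin{prop}\label{jets}
For every nonseparating $b$, we have $Q_b\in\cJ$.
\end{prop}
\begin{proof}
Write $b=\psi(b_1)$ with $\psi\in\Aut^+\pi$, and put $a=\psi(a_1)$. All the elements $ba^k$ are nonseparating. The series
\[
f(z,t)=\tfrac12\tr\Bigl(\log\bigl(\rho_z(b)\exp(et\log\rho_z(a))\bigr)\Bigr)^2\in E\langle z,t\rangle
\]
takes the value $h_{ba^{et}}$ at $t\in\ZZ$. Let $\kappa:J\to\QQ_\ell$ be a $\QQ_\ell$-linear form which vanishes on $\cJ$. We must show that $\kappa(Q_b)=0$. Write $\kappa=\sum_\iota\kappa_\iota\circ\iota$, where the $\kappa_\iota$ are $\Qb$-linear forms on $2$-jets. We apply them to a series in $z$ by discarding its terms of degree $0$ and of degree at least $3$. Then
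\begin{equation}\label{kappa}
\sum_\iota\kappa_\iota\bigl(\iota f(z,t)\bigr)=0\quad\text{in }\Qb[[t]],
\end{equation}
because the left side converges on $\ZZ_\ell$ and vanishes on $\ZZ$.

By \eqref{test}, the tuple $(\iota\rho(a),\iota\rho(b))_\iota$ is generic in $\SL_n^{2\delta}$. Conjugating $\iota\rho_z$ over $\Qb[[z]]$, we may assume that
\[
\iota\rho_z(a)=A_\iota\exp x_\iota(z),
\]
with $A_\iota$ and $x_\iota(z)$ diagonal and $x_\iota(0)=0$. The matrix $B_\iota=\iota\rho(b)$ has distinct eigenvalues and satisfies the hypotheses of Lemma \ref{mult}. Let $\cH$ be the ring of algebraic power series on $\TT^\delta$ at the identity, and let $s=(s_\iota)$ be the variable. The eigenvalues $\lambda_{\iota j}(s)$ of $B_\iota s_\iota$ lie in $\cH$. Let $\tau$ be an indeterminate. By Hensel's lemma, the eigenvalues of
\[
\iota\rho_z(b)\,s_\iota\exp(e\tau x_\iota(z))
\]
are $\lambda_{\iota j}(s)\exp y_{\iota j}$, with $y_{\iota j}\in(z)\cH[\tau][[z]]$. Put
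\[
s_\iota(t)=\exp(et\log A_\iota),\qquad L_{\iota j}(t)=\log\lambda_{\iota j}(s(t)).
\]
Then $\sum_jL_{\iota j}(t)=0$, and
\begin{equation}\label{expansion}
\iota f(z,t)=\tfrac12\sum_j\bigl(L_{\iota j}(t)+y_{\iota j}\bigr)^2\Big|_{s=s(t),\ \tau=t}.
\end{equation}

We claim that $t$, the entries $s_{\iota i}(t)$ and the $L_{\iota j}(t)$, for $i,j<n$, are algebraically independent over $\Qb$. By genericity, the logarithms of the first $n-1$ entries of the matrices $A_\iota$ are linearly independent over $\QQ$. So the $s_{\iota i}(t)$ are algebraically independent, and the evaluation map $\cH\to\Qb[[t]]$ is injective. Now consider the series
\[
\log s_{\iota i}(t),\qquad L_{\iota j}(t)-L_{\iota j}(0)\qquad(i,j<n).
\]
An integral linear relation among them exponentiates to a multiplicative relation in $\cH$. Setting all but one of the $s_\iota$ equal to $1$, we see from Lemma \ref{mult} that the relation is trivial. The $\lambda_{\iota j}(s(t))$ are algebraic over the $s_{\iota i}(t)$, and the $\log s_{\iota i}(t)$ are multiples of $t$. So the claim follows from Theorem \ref{Ax}.

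By the claim and \eqref{expansion}, the identity \eqref{kappa} remains true when $s$, $\tau$ and the $L_{\iota j}$, $j<n$, are treated as independent variables. Set $s=1$, $\tau=0$ and all $L_{\iota j}=0$. The $2$-jet of $\sum_jy_{\iota j}^2$ becomes $\iota Q_b$. We obtain $\kappa(Q_b)=0$.
\end{proof}

Lemma \ref{nondeg} and Proposition \ref{jets} together give the following.

\begin{corollary}\label{Morse}
Some $\ZZ_\ell$-linear combination of the potentials $h_b$ has a nondegenerate critical point at $z=0$.
\end{corollary}

\subsection{Fixed points of mapping classes}

For $\phi\in\Aut^+\pi$, put
\begin{equation}\label{Psi}
\Psi_\phi(z)=\bigl(\tr\rho_z(\phi(w_j))-\tr\rho_z(w_j)\bigr)_{1\le j\le D}\in\cO\langle z\rangle^D .
\end{equation}

\begin{prop}\label{mappingclass}
There is $\phi\in\Aut^+\pi$ such that $\rho_z\circ\phi\equiv\rho\bmod\ell^M$ and $\Psi_\phi$ has a simple zero.
\end{prop}
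\begin{proof}
Let $\gamma_1,\dots,\gamma_r$ be the elements occurring in Corollary \ref{Morse}. Write $\gamma_i=\psi_i(a_1)$ and put $T_i=\psi_iT\psi_i^{-1}$. Let $\varrho\equiv\rho\bmod\ell$ be a representation over a ring of restricted power series. Then $\varrho\circ T_i^{et}$ is obtained from $\varrho$ by multiplying the image of the generator $\psi_i(b_1)$ on the right by $\exp(et\log\varrho(\gamma_i))$. This factor is an integral restricted power series in $t$, and it is congruent to $1$ modulo $\ell$. By induction, there is a representation over $\cO\langle z,t_1,\dots,t_r\rangle$ which specializes to
\[
\rho_z\circ T_1^{et_1}\cdots T_r^{et_r}
\]
at every $t\in\ZZ^r$. Let $\Psi(z,t)$ be the corresponding series \eqref{Psi}. We have $\Psi(z,0)=0$.

The derivative in $t_i$ at $t=0$ is the twist cocycle along $\gamma_i$ with coefficient $e\log\rho_z(\gamma_i)$. Up to sign, it is dual under $\omega$ to the linear form
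\[
u\mapsto e\tr\bigl(\log\rho_z(\gamma_i)\,u(\gamma_i)\bigr)=e\,dh_{\gamma_i}(u).
\]
This is Goldman's duality formula \cite[\S\S3--4]{Go}. It expresses Poincar\'e duality and holds over any field of characteristic zero. By (S2), it follows that near $z=0$
\[
V_i(z):=\partial_{t_i}\Psi(z,0)=\pm\,\Omega(z)\nabla h_{\gamma_i}(z),
\]
where $\Omega(z)$ is an invertible analytic matrix independent of $i$. By Corollary \ref{Morse}, some combination $\sum c_iV_i$ with $c\in\ZZ_\ell^r$ has a simple zero. Since this condition is open, we may take $c\in\ZZ^r$. Finally,
\[
\ell^{-k}\Psi(z,\ell^kc)\longrightarrow\sum c_iV_i\qquad(k\to\infty)
\]
in the Gauss norm. So $\phi=T_1^{e\ell^kc_1}\cdots T_r^{e\ell^kc_r}$ has the required properties for all large $k\ge M$.
\end{proof}

\section{Density of arithmetic local systems}\label{sec:density}

Let $G$ be a finite group of order prime to $p$. Let ${}_G\cM_g$ be the moduli stack of smooth projective curves of genus $g$ with a surjection from the fundamental group onto $G$, taken up to conjugation. It is finite \'etale over $\cM_g$. Deligne and Mumford \cite[Theorem 5.13]{DM} proved that the number of its geometric components, in characteristic $p$ as in characteristic zero, is the number of orbits of $\Aut^+\pi$ on the surjections $\pi\to G$ up to conjugation. The usual twisting argument turns this into a Chebotarev theorem.

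\begin{lemma}\label{Chebotarev}
Let $K\subset\wh\pi$ be an open characteristic subgroup, and let $\phi\in\Aut^+\pi$. There are a marked curve $X$ and an element of $\pi_1(X)$ above Frobenius whose action $\sigma$ on $\wh\pi$ agrees with $\phi$ on $\wh\pi/K$.
\end{lemma}
\begin{proof}
Shrinking $K$, we may assume that $G=\wh\pi/K$ surjects onto $(\ZZ/\ell^2)^{2g}$. Then $\cN={}_G\cM_g$ is a smooth quasi-projective scheme over $\ZZ_p$. Let $W$ be the ring of Witt vectors of $\ol\FF_p$, and fix an embedding $W\subset\CC$. Each component of $\cN_W$ surjects onto $\cM_{g,W}$. So it has a $W$-point, and its generic fibre is geometrically connected. By the theorem just recalled, its special fibre is connected too.

Let $\cC$ be the component which corresponds to the orbit of the projection $\alpha:\pi\to G$. The automorphism $\bar\phi$ of $G$ acts on $\cN$ over $\cM_g$. It preserves $\cC$, because $\bar\phi\alpha=\alpha\phi$. The special fibre of $\cC$ is defined over some $\FF_q$. Twist it by $\bar\phi$, so that the rational points of the twist are the curves with a level structure on which Frobenius acts through $\bar\phi$.

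The twist is geometrically irreducible. By the Lang--Weil estimate, it has a point over $\FF_{q^r}$ for some $r$ congruent to $1$ modulo the order of $\bar\phi$. This point gives a curve $X$ over $\FF_{q^r}$ and a surjection $\alpha':\pi_1(\ol X)\to G$ on which Frobenius acts through $\bar\phi$, up to conjugation. Lift $(\ol X,\alpha')$ to a $W$-point of $\cC$. By the choice of $\cC$, some marking of the complex fibre identifies $\alpha'$ with $\alpha$. We remove the remaining inner automorphism by changing the lift of Frobenius.
\end{proof}

\begin{theorem}\label{thm:density}
Let $\rho:\wh\pi\to\SL_n(\cO)$ be continuous and absolutely irreducible, and let $N\ge1$. There are a marked curve $X$ and an absolutely irreducible $\rho':\wh\pi\to\SL_n(\cO)$ such that $\rho'\equiv\rho\bmod\ell^N$ and all the $\iota\rho'$ are arithmetic on $X$.
\end{theorem}
\begin{proof}
By Lemma \ref{Baire}, we may replace $\rho$ by a generic point congruent to it modulo $\ell^N$. We use the notation of Section \ref{sec:potentials}. For every $k$, the image of $\rho_z$ modulo $\ell^k$ is an extension of the image of $\rho$ modulo $\ell$ by a finitely generated nilpotent group of $\ell$-power exponent. So it is finite, of order prime to $p$. Hence $\rho_z$ extends to a homomorphism $\wh\pi\to\SL_n(\cO\langle z\rangle)$ which is continuous for the Gauss norm. In particular, \eqref{Psi} defines $\Psi_\sigma$ for every $\sigma\in\Aut\wh\pi$.

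Take $\phi$ from Proposition \ref{mappingclass}. Choose $k\ge M$ so large that every series congruent to $\Psi_\phi$ modulo $\ell^k$ has a zero in $\cO^D$. Let $K$ be an open characteristic subgroup of $\wh\pi$ on which $\rho_z$ is trivial modulo $\ell^k$. Take $X$ and $\sigma$ from Lemma \ref{Chebotarev}. Then
\[
\rho_z\circ\sigma\equiv\rho_z\circ\phi\bmod\ell^k,
\]
so $\Psi_\sigma$ has a zero $z_0\in\cO^D$. Put $\rho'=\rho_{z_0}$. The representations $\rho'$ and $\rho'\circ\sigma$ are congruent to $\rho$ modulo $\ell^M$, and they have the same traces on $w_1,\dots,w_D$. By (S3) they are absolutely irreducible and isomorphic on $\pi$, and hence on $\wh\pi$. Thus Frobenius fixes the class of each $\iota\rho'$. The stabilizer of such a class is closed, so it is the whole Galois group.
\end{proof}

Applied to a product of $m$ copies of one field, this is Theorem \ref{intro:density}$(1)$. The remaining parts follow from the next statement.

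\begin{corollary}\label{cor:unbounded}
Let $g,n\ge2$ and $p\ne\ell$. For all $m,N\geq1$, there is a smooth projective curve of genus $g$ over a finite field of characteristic $p$ which carries $m$ pairwise non-isomorphic, absolutely irreducible arithmetic representations into $\SL_n(\ZZ_\ell)$, all trivial modulo $\ell^N$.
\end{corollary}
\begin{proof}
Choose $m$ absolutely irreducible pairs $(A,B)$ in $\SL_n(\ZZ_\ell)$ which are trivial modulo $\ell^N$ and have distinct values of $\tr A$. By \eqref{test} they give representations of $\pi$. These have pro-$\ell$ closure of image, so they extend to $\wh\pi$. Apply Theorem \ref{thm:density} with $E=\QQ_\ell^m$, modulo a power of $\ell$ which is at least $\ell^N$ and which separates the values of $\tr A$.
\end{proof}

\end{document}
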